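\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\large\textbf{Mixing and lifetime ratios of $B$ mesons in the Coulomb plus power potential: exact bounds for every power index}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The ratio of the $B_s$ and $B_d$ mixing mass parameters is bounded from both sides for the exact ground states of the semirelativistic Coulomb plus power Hamiltonian. The bounds hold for every index $0<\nu\le2$ and involve only the quark masses, the meson masses and the Coulomb coupling. With the quark masses of Patel, Rai and Vinodkumar they give $f_{B_s}^2M_{B_s}/(f_{B_d}^2M_{B_d})\le1.372$, against $1.486(12)$ from lattice QCD, so that no index is acceptable. Bounds for the relativistic decay constant and for the lifetime ratio are also proved.
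\end{abstract}

\section{Introduction}

Oscillations and lifetimes of the neutral beauty mesons are among the best measured probes of flavour physics. In $\Delta m_s/\Delta m_d$ the short-distance factors cancel, and the main hadronic input is
\begin{equation}\label{R}
R=\frac{f_{B_s}^2M_{B_s}}{f_{B_d}^2M_{B_d}} .
\end{equation}
The lattice average $f_{B_s}/f_B=1.209(5)$ \cite{FLAG} gives $R=1.486(12)$, and the ratio of bag parameters is close to one \cite{KLR}.

Potential models relate such numbers to spectroscopy. Patel, Rai and Vinodkumar \cite{PRV} combined relativistic kinetic energies with the potential $-\alpha/r+Ar^\nu$. They computed decay constants, mixing parameters and lifetimes from a Gaussian trial function, and concluded that the data favour $0.5\le\nu\le0.7$. Later work in this field remains variational or numerical; see \cite{NDL} for a recent example. The ratio $f_{B_s}/f_B$ has also been used numerically to fix the strange quark mass \cite{BB}.

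The known exact results concern nonrelativistic kinetic energy. There $|\psi(0)|^2$ grows at least linearly with the reduced mass if the potential is concave \cite{RQT,QR}, and it grows with the strength of an attraction of positive type \cite{Miyao}. The semirelativistic equation is nonlocal, and its solution is infinite at the origin \cite{DD,Amundson}. I know of no earlier bound on $R$ for it.

The aim of this paper is to bound $R$ for the exact ground states. Let $\varepsilon_q$ be the spin-averaged mass of $B_q$ minus its two quark masses, and let $\lambda_-$ and $\lambda_+$ be the least and greatest of $m_s/m_d$, $\varepsilon_s/\varepsilon_d$ and $1$. For positive $\varepsilon_q$ and a common coupling $\alpha$, the main result (Theorem \ref{mix}) is
\[
\lambda_-^{\,3-2\gamma}\le R\le\lambda_+^{\,3-2\gamma},
\qquad \alpha=2(1-\gamma)\tan\frac{\pi\gamma}{2}.
\]
Neither $\nu$ nor $A$ appears. The results are theorems about the model, and they do not improve on the numerical precision of lattice QCD.

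\section{Theoretical methodology: comparison of ground states}

The Hamiltonian of \cite{PRV} is
\begin{equation}\label{H}
H=T(p)+V(r),\quad T=E_q+E_Q,\quad E_i=\sqrt{p^2+m_i^2},\quad V=-\frac\alpha r+Ar^\nu ,
\end{equation}
with $m_q,m_Q,A>0$ and $0<\nu\le2$. We also treat the static limit, where $E_Q$ is replaced by $m_Q$. Put $n=2$ for (\ref{H}) and $n=1$ in the static limit, and assume $0<\alpha<2n/\pi$. By Kato's inequality $1/r\le\frac\pi2|p|$ \cite{Herbst}, $H$ is defined by a closed form on $H^{1/2}\cap L^2(r^\nu d^3x)$ and has discrete spectrum. Its lowest eigenvalue $M$ is the spin-averaged mass, and $\varepsilon=M-m_q-m_Q$ is the binding energy.

From $\sqrt y=(4\pi)^{-1/2}\int_0^\infty(1-e^{-ty})t^{-3/2}dt$ one obtains
\begin{equation}\label{J}
\begin{gathered}
\sqrt{p^2+m^2}-m=\int(1-\cos a\cdot p)\,J_m(a)\,d^3a,\\
J_m(a)=\int_0^\infty\frac{e^{-a^2/4t-m^2t}}{(4\pi t)^2}\,\frac{dt}t .
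\end{gathered}
\end{equation}
The kernel $J_m$ is positive and decreases with $m$. Positivity implies that the replacement $f\to|f|$ strictly lowers the kinetic energy unless $f$ has constant phase. The normalised ground state $\psi$ is therefore unique and nonnegative. Symmetric decreasing rearrangement raises neither $\av T$ nor $\av V$ \cite{LL}, so $\psi$ is a nonincreasing function of $r$.

Scaling the parameters by $\lambda$ will mean
\begin{equation}\label{scale}
(m_q,m_Q,\alpha,A)\to(\lambda m_q,\lambda m_Q,\alpha,\lambda^{1+\nu}A).
\end{equation}
This sends $\psi(x)$ to $\lambda^{3/2}\psi(\lambda x)$ and $\varepsilon$ to $\lambda\varepsilon$. A primed parameter set \emph{dominates} an unprimed one with the same $\nu$ if $m_q'\ge m_q$, $m_Q'\ge m_Q$, $\alpha'\ge\alpha$ and $A'\ge A$.

The next lemma uses Ginibre's duplicated variables \cite{Ginibre} and the cone of positive Hilbert--Schmidt operators. Miyao \cite{Miyao} used these to compare two potentials for the fixed kinetic energy $-\Delta$. Here the kinetic energy is nonlocal and is varied too.

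\begin{lemma}\label{comp}
If the primed set dominates the unprimed one, the kernel
\[
K(X,Y)=\psi'(X-Y)\,\psi(X+Y)
\]
is positive semidefinite. Moreover, for all $k,a\in\mathbb R^3$,
\begin{equation}\label{cos}
0\le\av{\cos k\cdot x}\le\av{\cos k\cdot x}',\qquad
\av{\cos a\cdot p}'\le\av{\cos a\cdot p}.
\end{equation}
\end{lemma}

\begin{proof}
Put $x_1=X-Y$ and $x_2=X+Y$, and regard $L^2$ functions of $(x_1,x_2)$ as Hilbert--Schmidt kernels in $(X,Y)$. The positive semidefinite kernels form a closed convex cone $\mathcal P$. Let $\mathsf c$ and $\mathsf s$ denote multiplication by $\cos k\cdot X$ and $\sin k\cdot X$. Let $S$ be translation by $a/2$, and $S_\pm=(S\pm S^*)/2$. For any kernel $Z$,
\begin{equation}\label{dup}
\begin{aligned}
(\cos k\cdot x_1\pm\cos k\cdot x_2)Z&=2\,\mathsf cZ\mathsf c\ \text{ or }\ 2\,\mathsf sZ\mathsf s,\\
(\cos a\cdot p_2\pm\cos a\cdot p_1)Z&=2\,S_\pm ZS_\pm^* ,
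\end{aligned}
\end{equation}
where $\mathsf c$ goes with the upper sign. These four maps preserve $\mathcal P$. By addition, so do $\cos k\cdot x_1$ and $\cos a\cdot p_2$.

Call $N(y)$ \emph{admissible} if it is a pointwise limit of functions $\int(1-\cos k\cdot y)\,d\mu(k)$ with finite positive measures $\mu$. For such $N$ and $t>0$, the operators
\[
e^{-t[N(x_1)+N(x_2)]},\quad e^{-tN(x_1)},\quad e^{-t[N(p_1)+N(p_2)]},\quad e^{-tN(p_2)}
\]
preserve $\mathcal P$. For finite $\mu$ this follows from the exponential series, and in general from dominated convergence.

By (\ref{J}), $T'$ and $T-T'$ are admissible up to additive constants. The function $r^\nu=\lim_j j(1-e^{-r^\nu/j})$ is admissible, because $e^{-tr^\nu}$ is the characteristic function of a stable law for $0<\nu\le2$. Replace $1/r$ for the moment by $U_j=\operatorname{erf}(jr)/r$, which is bounded and has a positive integrable Fourier transform. Then $V$ and $V'-V$ are also admissible up to constants.

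The sum of $H'$ acting on $x_1$ and $H$ acting on $x_2$ is
\[
\big[T'(p_1)+T'(p_2)+(T-T')(p_2)\big]+\big[V(x_1)+V(x_2)+(V'-V)(x_1)\big].
\]
Each bracket generates a semigroup that preserves $\mathcal P$. By the Trotter formula for form sums \cite{Kato}, so does the sum. Letting $t\to\infty$, the projection onto its ground state $K_j=\psi_j'(x_1)\psi_j(x_2)$ preserves $\mathcal P$. The kernel $e^{-X^2-Y^2}$ lies in $\mathcal P$ and has positive overlap with $K_j$. Hence $K_j\in\mathcal P$.

Since $U_j\uparrow1/r$, we have
\[
M\le\av{\psi_j,H\psi_j}\le\av{\psi_j,H_j\psi_j}\le\av{\psi,H_j\psi}\to M .
\]
The spectral gap of $H$ then gives $\psi_j\to\psi$ in $L^2$, and likewise $\psi_j'\to\psi'$. Thus $K\in\mathcal P$.

Finally, take expectation values of (\ref{dup}) in the state $K$. The right sides give traces of products of two positive operators, such as $\Tr(K\,\mathsf sK\mathsf s)\ge0$. The lower signs give the two comparisons in (\ref{cos}). The upper sign with $\psi'=\psi$ gives $\av{\cos k\cdot x}\ge0$.
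\end{proof}

\section{Decay constants of the neutral beauty mesons}

The Van Royen--Weisskopf formula used in \cite{PRV} reads $f_P^2M_P=12|\psi(0)|^2$. For the exact state we evaluate it at a resolution $\ell>0$:
\begin{equation}\label{rho}
\begin{gathered}
f_P^2(\ell)M_P=12\rho(\ell),\\
\rho(\ell)=\frac{\av{e^{-r^2/\ell^2}}}{\pi^{3/2}\ell^3}
=\int\frac{d^3k}{(2\pi)^3}\,e^{-\ell^2k^2/4}\av{\cos k\cdot x}.
\end{gathered}
\end{equation}
By (\ref{cos}), $\rho$ is nonincreasing in $\ell$, and a dominating set has $\rho'\ge\rho$. Under (\ref{scale}), $\rho(\ell)$ becomes $\lambda^3\rho(\lambda\ell)$.

Define
\[
D(z)=n(1-z)\tan\frac{\pi z}2 .
\]
This function is analytic for $-1<\operatorname{Re}z<3$. It rises from $0$ to $2n/\pi$ on $[0,1]$, with $D'>0$ on $[0,1)$. Let $\gamma\in(0,1)$ be the root of $D(\gamma)=\alpha$. This exponent is known \cite{DD}, and two-sided estimates $\psi\asymp r^{-\gamma}$ have been proved for the unconfined Coulomb problem \cite{JKS}. We need the coefficient of the singularity and its dependence on the parameters.

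\begin{theorem}\label{origin}
{\rm(i)} The limit $C=\lim_{r\to0}r^\gamma\psi(r)$ exists, $0<C<\infty$, and
\begin{equation}\label{asym}
\rho(\ell)\sim\frac{\Gamma(3/2-\gamma)}{\Gamma(3/2)}\,C^2\ell^{-2\gamma}\qquad(\ell\to0).
\end{equation}
{\rm(ii)} If the primed set dominates the unprimed one and $\alpha'=\alpha$, then
\begin{equation}\label{point}
\frac{\psi'(x)}{C'}\le\frac{\psi(x)}{C}\quad\text{almost everywhere,}
\end{equation}
and consequently $C'\ge C$.
\end{theorem}

\begin{proof}
(i) In the static limit, drop the constant $m_Q$ from $H$ and $M$. Write $T=n|p|+W$. Since
\[
\sqrt{p^2+m^2}-|p|=(4\pi)^{-1/2}\int_0^\infty e^{-tp^2}(1-e^{-tm^2})\,t^{-3/2}dt,
\]
$W$ is a positive mixture of Gaussian convolutions with finite total weight.

\emph{Integrability.} The function $\chi_L=(1+r^2/L^2)^{-2}$ is a multiple of the Poisson kernel $P_L=L\pi^{-2}(L^2+r^2)^{-2}$, and $|p|P_L=-\partial_LP_L\ge-P_L/L$. Hence $T\chi_L\ge-2\chi_L$ for $L\ge1$. Pairing the eigenvalue equation with $\chi_L$ gives
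\[
\int(V-M-2)\chi_L\psi\,d^3x\le0 .
\]
The negative part of $V-M-2$ is square integrable. Letting $L\to\infty$ therefore shows that $(1+r^\nu)\psi\in L^1$. So $F=(M-Ar^\nu-W)\psi$ and $\psi/r$ are integrable.

\emph{Mellin transform.} The equation is $n|p|\psi=\alpha\psi/r+F$. The kernel of $|p|^{-1}$ is $1/(2\pi^2|x-y|^2)$, and the angular integration gives
\begin{equation}\label{int}
n\psi(r)=\frac1{\pi r}\int_0^\infty\ln\Big|\frac{r+s}{r-s}\Big|\,\big(\alpha\psi(s)+sF(s)\big)\,ds .
\end{equation}
Put
\[
\Psi(z)=\int_0^\infty\psi\,r^{z-1}dr,\qquad \Phi(z)=\int_0^\infty F\,r^z\,dr ,
\]
and let $z_0$ be the abscissa of convergence of $\Psi$ at $r=0$. We have $z_0\le1$ because $\av{1/r}<\infty$, and $z_0\ge0$ because $\psi$ is nonincreasing. Thus $\Psi$ is analytic for $z_0<\operatorname{Re}z<2$.

For $0<\beta<3$, a Gaussian average of $r^{-\beta}$ is at most $c_\beta r^{-\beta}$, and by scaling $c_\beta$ is independent of the width. Moving $W$ onto $r^{z-2}$ gives $\int(W\psi)r^zdr\le c\int\psi r^zdr$ for $-1<z<2$. Hence $\Phi$ is analytic in the wider strip $z_0-1<\operatorname{Re}z<2$.

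We use the standard integral
\begin{equation}\label{mel}
\frac1\pi\int_0^\infty x^{z-2}\ln\Big|\frac{1+x}{1-x}\Big|\,dx=\frac{\cot(\pi z/2)}{1-z}=\frac n{D(z)},
\qquad0<\operatorname{Re}z<2 .
\end{equation}
Transforming (\ref{int}) gives
\[
\Psi(z)=\frac{\Phi(z)}{D(z)-\alpha},
\]
which continues $\Psi$ meromorphically past $z_0$.

\emph{The limit.} Landau's theorem says that the Laplace transform of a nonnegative function is singular at its abscissa of convergence \cite{Widder}. Applied to $\varphi(t)=\psi(e^{-t})$, $t\ge0$, it shows that $z_0$ is a pole of $\Psi$. So $z_0=\gamma$, and the pole is simple with a residue $C\ne0$. The integrand of (\ref{mel}) is positive for real $z$, so $|D(\gamma+iy)|>\alpha$ for real $y\ne0$. There is thus no other pole on this line.

Ikehara's theorem \cite{Widder} concerns a nonnegative nondecreasing $\varphi$ whose Laplace transform converges for $\operatorname{Re}z>\gamma>0$. If the transform minus $C/(z-\gamma)$ extends continuously to $\operatorname{Re}z\ge\gamma$, then $e^{-\gamma t}\varphi(t)\to C$. This is the required limit, and it shows $C>0$. As $\psi$ is nonincreasing and integrable, $\psi\le cr^{-\gamma}$ for all $r$. Dominated convergence gives (\ref{asym}).

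(ii) Take $x\ne0$ at which $\psi$ and $\psi'$ are continuous. This excludes only countably many spheres. Let $g_\delta$ be an even nonnegative bump supported in $|X|<\delta$, and put
\[
I_\delta=\iint g_\delta(X)g_\delta(Y)|X-Y|^{-\gamma}\,d^3X\,d^3Y .
\]
Test the kernel $K$ of Lemma \ref{comp} on $g_\delta(X-x/2)-g_\delta(X+x/2)$.

In the two diagonal terms $X-Y\to0$ and $X+Y\to\pm x$ as $\delta\to0$, so each equals $I_\delta[C'\psi(x)+o(1)]$. In the two cross terms the roles are exchanged, and each equals $-I_\delta[C\psi'(x)+o(1)]$. The total is nonnegative, which proves (\ref{point}). Squaring and integrating gives $C'\ge C$.
\end{proof}

The constant $C$ plays the part of a renormalised wave function at the origin. Under (\ref{scale}), $C^2$ is multiplied by $\lambda^{3-2\gamma}$.

Relativistic quark models often replace $\psi(0)$ in the decay constant by \cite{HK,EFG}
\begin{equation}\label{G}
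\begin{gathered}
G=\int\frac{d^3p}{(2\pi)^{3/2}}\,w(p)\hat\psi(p),\\
w=\sqrt{\frac{(E_q+m_q)(E_Q+m_Q)}{4E_qE_Q}}\Big(1-\frac{p^2}{(E_q+m_q)(E_Q+m_Q)}\Big).
\end{gathered}
\end{equation}

\begin{lemma}\label{rel}
Let $n=2$. Then $\hat\psi\ge0$, $w(p)$ is convolution with a nonnegative function, $G$ is finite, and
\[
\frac{\partial\ln w}{\partial\ln m_q}\le\frac18+\frac{m_q}{m_q+m_Q}.
\]
\end{lemma}

\begin{proof}
Since $\psi\in L^1$, the kernel $\psi(X-Y)\psi(X+Y)$ may be tested on plane waves. This gives $\hat\psi(p)\hat\psi(0)\ge0$, so $\hat\psi\ge0$.

With $\tan\theta_i=p/m_i$ and $\theta=(\theta_q+\theta_Q)/2$, one has
\[
w=\cos\theta,\qquad\tan\theta=\frac{p^2+E_qE_Q-m_qm_Q}{p\,(m_q+m_Q)} .
\]
Put $y=p^2$, and let $a\le b$ be the two squared masses. Then
\begin{gather*}
-\frac{d\ln w}{dy}=\frac1{4(m_q+m_Q)}\Big(1+\frac{E_qE_Q-m_qm_Q}y\Big)\Big(\frac{m_q}{E_q^2}+\frac{m_Q}{E_Q^2}\Big),\\
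\frac{E_qE_Q-m_qm_Q}y=1+\frac1\pi\int_a^b\frac{\sqrt{(t-a)(b-t)}}{t\,(y+t)}\,dt .
\end{gather*}
So $-d\ln w/dy$ is completely monotone in $y$, and hence so is $w$. By Bernstein's theorem \cite{Widder}, $w$ is a positive mixture of Gaussians, and $w=O(1/p)$ excludes a constant term. From $\psi\le cr^{-\gamma}$ we get $G\le c'\int w\,p^{\gamma-3}d^3p$, which is finite for $0<\gamma<1$.

Finally, $E_Q\le m_Q+p$ gives
\[
\frac{\partial\ln w}{\partial\ln m_q}
=\frac{m_q(p^2+E_qE_Q-m_qm_Q)}{2E_q^2(m_q+m_Q)}
\le\frac{m_q}{m_q+m_Q}+\frac{m_q(E_q-m_q)}{2E_q^2},
\]
and the last term is at most $1/8$.
\end{proof}

\section{Mixing mass parameters of the $B_d$ and $B_s$ mesons}

The standard model box diagram gives $\Delta m_q\propto|V_{tq}^*V_{tb}|^2\hat B_qf_{B_q}^2M_{B_q}$, where $\hat B_q$ is the bag parameter and the omitted factor does not depend on $q$. Hence
\[
\frac{\Delta m_s}{\Delta m_d}=\Big|\frac{V_{ts}}{V_{td}}\Big|^2\frac{\hat B_s}{\hat B_d}\,R .
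\]
Let the two mesons share $m_b$ and $\nu$, and let their other parameters be $(m_q,\alpha^{(q)},A_q)$ for $q=d,s$. Write $R(\ell)=\rho_s(\ell)/\rho_d(\ell)$ and $R_{\rm rel}=G_s^2/G_d^2$.

\begin{theorem}\label{mix}
Let $\eta$ be either $(A_s/A_d)^{1/(1+\nu)}$ or, if both binding energies are positive, $\varepsilon_s/\varepsilon_d$. Let $\lambda_-$ and $\lambda_+$ be the least and greatest of $m_s/m_d$, $\eta$ and $1$. The following hold for every $0<\nu\le2$.

{\rm(a)} If $\alpha^{(s)}\le\alpha^{(d)}$, then $R(\ell)\le\lambda_+^3$ for every $\ell>0$.

{\rm(b)} If $\alpha^{(s)}=\alpha^{(d)}$, then $R=\lim_{\ell\to0}R(\ell)$ exists and
\begin{equation}\label{main}
\lambda_-^{\,3-2\gamma}\le R\le\lambda_+^{\,3-2\gamma}.
\end{equation}
In the static limit the entry $1$ may be left out of $\lambda_\pm$ in (\ref{main}).

{\rm(c)} If $\alpha^{(s)}=\alpha^{(d)}$, $n=2$ and $\lambda_-=1$, then
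\begin{equation}\label{lower}
\av u_s\le R\,\av u_d\quad\text{for every function }u(x)\ge0,
\end{equation}
and
\begin{equation}\label{relb}
R_{\rm rel}\le\Big(\frac{m_s}{m_d}\Big)^{2\sigma}\lambda_+^{\,3-2\gamma},
\qquad\sigma=\frac18+\frac{m_s}{m_s+m_b}.
\end{equation}
\end{theorem}

\begin{proof}
First take $\eta=\eta_0=(A_s/A_d)^{1/(1+\nu)}$. The $B_d$ set scaled by $\lambda_+$ dominates the $B_s$ set. As $\lambda_+\ge1$,
\[
\rho_s(\ell)\le\lambda_+^3\rho_d(\lambda_+\ell)\le\lambda_+^3\rho_d(\ell),
\]
which is (a).

For equal couplings, (\ref{asym}) gives $R=C_s^2/C_d^2$. The $B_s$ set now also dominates the $B_d$ set scaled by $\lambda_-$. Theorem \ref{origin}(ii) and the scaling of $C^2$ give (\ref{main}). The entry $1$ is needed only to order the heavy masses, which play no part in the static limit.

In (c) the $B_s$ set dominates the unscaled $B_d$ set, so (\ref{point}) reads $\psi_s\le\sqrt R\,\psi_d$. This proves (\ref{lower}). By Lemma \ref{rel}, $w_s\le(m_s/m_d)^\sigma w_d$ and $\hat\psi_s\ge0$, and the kernel $\check w_d$ of $w_d$ is nonnegative. Therefore
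\[
G_s\le\Big(\frac{m_s}{m_d}\Big)^\sigma\int\check w_d\,\psi_s\,d^3x
\le\Big(\frac{m_s}{m_d}\Big)^\sigma\sqrt R\;G_d ,
\]
and (\ref{relb}) follows from (\ref{main}).

It remains to eliminate the potential strengths. The binding energy $\varepsilon(m_q,m_Q,\alpha,A)$ is nonincreasing in its first three arguments, since $\sqrt{p^2+m^2}-m$ decreases with $m$. By (\ref{scale}),
\begin{equation}\label{eps}
\varepsilon_s=\eta_0\,\varepsilon\big(m_s/\eta_0,\;m_b/\eta_0,\;\alpha^{(s)},\;A_d\big).
\end{equation}
If $\eta_0\ge\max(m_s/m_d,1)$ and $\alpha^{(s)}\le\alpha^{(d)}$, this gives $\varepsilon_s\ge\eta_0\varepsilon_d$. If $\eta_0\le\min(m_s/m_d,1)$ and the couplings are equal, it gives $\varepsilon_s\le\eta_0\varepsilon_d$.

So with $\lambda_\pm$ formed from $\varepsilon_s/\varepsilon_d$, we always have $\eta_0\le\lambda_+$, and for equal couplings also $\eta_0\ge\lambda_-$. The bounds already proved then imply those with $\eta=\varepsilon_s/\varepsilon_d$. In the static limit the same argument works without the entry $1$.
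\end{proof}

The proof allows the heavy masses to differ, with their ratio in place of the entry $1$. Both sides of (\ref{main}) are equalities when the three ratios agree, so in this form the exponent is best possible. I do not claim that it is optimal at a fixed finite $m_b$.

Inequality (\ref{lower}) brings in the hyperfine splittings $\Delta_q=M_{B_q^*}-M_{B_q}$. Suppose that the $\delta$ function of the spin-spin force in \cite{PRV} is smeared to any profile $u\ge0$ common to both mesons. To first order $\Delta_q\propto\av u_q/m_q$, so under the hypotheses of (c)
\begin{equation}\label{hf}
\frac{m_s}{m_d}\,\frac{\Delta_s}{\Delta_d}\le R\le\lambda_+^{\,3-2\gamma}.
\end{equation}
The left side is Rosner's nonrelativistic estimate of $R$ \cite{Rosner}. Here it becomes a lower bound, whatever the smearing.

\section{Lifetimes of the neutral beauty mesons}

In \cite{PRV} the width is computed from an effective $b$ mass, without reference to the wave function, and $\tau_{B_s}/\tau_{B_d}\simeq0.92$. In the heavy quark expansion the width has no correction linear in the binding energy, and the kinetic correction is the time dilation of the bound quark \cite{BSU}. We therefore consider the spectator width
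\[
\Gamma_q=\Gamma_b\,\av{m_b/E_b}_q ,
\]
with $\Gamma_b$ the width of a $b$ quark at rest. Put $\zeta=1-\av{m_b/E_b}_d$, so that $\zeta\le\av{p^2}_d/2m_b^2$.

\begin{corollary}
Under the hypotheses of Theorem \ref{mix}(c), and if $\lambda_+^2\zeta<1$, the spectator lifetimes obey
\begin{equation}\label{life}
1\le\frac{\tau_{B_s}}{\tau_{B_d}}\le\frac{1-\zeta}{1-\lambda_+^2\zeta}.
\end{equation}
\end{corollary}

\begin{proof}
The function $\phi(p)=m_b/E_b$ is a positive mixture of Gaussians, hence of the functions $\cos a\cdot p$. The $B_s$ set dominates the $B_d$ set and is dominated by that set scaled by $\lambda_+$. So (\ref{cos}) gives
\[
\av{\phi(\lambda_+p)}_d\le\av{\phi(p)}_s\le\av{\phi(p)}_d .
\]
Since $1-\phi$ is concave in $p^2$ and vanishes at $p=0$, the left side is at least $1-\lambda_+^2\zeta$.
\end{proof}

The chromomagnetic, Darwin and four-quark terms of the QCD width are not included in (\ref{life}).

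\section{Results and Discussion}

The inputs of \cite{PRV} are $m_d=0.36$, $m_s=0.40$ and $m_b=4.2$ GeV, with $\alpha^{(d)}=0.36$ and $\alpha^{(s)}=0.33$. For each $\nu$, the strengths $A_q$ are fitted to the spin-averaged masses $5.3135$ and $5.405$ GeV. Hence
\[
\varepsilon_s/\varepsilon_d=0.805/0.7535=1.0683,\qquad\lambda_-=1,\qquad\lambda_+=10/9 .
\]
The argument based on (\ref{eps}) also applies if the $A_q$ are fitted with Gaussian variational energies, which have the same scaling and monotonicity. For $\alpha=0.36$ the exponent is $\gamma=0.1299$, or $0.3038$ in the static limit. Table \ref{tab} lists the resulting bounds.

\begin{table}[h]
\centering
\caption{The ratio (\ref{R}) for the masses of \cite{PRV}. Every bound holds for the exact ground states and for all $0<\nu\le2$.}\label{tab}
\medskip
\begin{tabular}{lc}
\hline
Case & Result\\
\hline
Couplings of \cite{PRV}, any resolution & $R(\ell)\le1.372$\\
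Common $\alpha=0.36$ & $1\le R\le1.335$\\
\quad with $\Delta_s/\Delta_d=48/46$ reproduced & $1.159\le R\le1.335$\\
\quad with the relativistic formula (\ref{G}) & $R_{\rm rel}\le1.396$\\
\quad in the static limit & $1.171\le R\le1.287$\\
\hline
Gaussian estimate \cite{PRV}, $0.5\le\nu\le2$ & $1.30$--$1.31$\\
Lattice QCD \cite{FLAG} & $1.486(12)$\\
\hline
\end{tabular}
\end{table}

By (\ref{asym}), each $\Delta m_q$ obtained from the Van Royen--Weisskopf formula grows as $\ell^{-2\gamma}$ when $\ell\to0$. The agreement found for $0.5\le\nu\le0.7$ therefore depends on the trial function and does not determine $\nu$. The ratio has a finite nonzero limit only for equal Coulomb couplings. With the unequal couplings of \cite{PRV} it tends to zero.

At every resolution and for every index, the exact ratio stays below the lattice value by more than nine times the lattice error. The finite relativistic formula with a common coupling does not close the gap. Any parameter set with $\alpha^{(s)}\le\alpha^{(d)}$ for which $R(\ell)$ reaches $1.486$ must have
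\[
\max\Big(\frac{m_s}{m_d},\frac{\varepsilon_s}{\varepsilon_d}\Big)\ge1.14 .
\]
A flavour independent potential with $\alpha=0.36$ needs $m_s/m_d\ge1.15$ for $R$ to reach this value.

For the lifetimes, take a common coupling and assume $\av{p^2}_d\le0.5$ GeV$^2$; the Gaussians of \cite{PRV} have $0.30$--$0.42$ GeV$^2$. Then (\ref{life}) gives $1\le\tau_{B_s}/\tau_{B_d}\le1.004$. The measured ratio is one to within about half a percent \cite{PDG}.

In conclusion, the spectroscopic parameters confine the mixing and lifetime ratios of the semirelativistic model to explicit intervals that do not depend on the power index. These intervals give a test of a parameter set that can be made before any wave equation is solved.

\end{document}
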